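\documentclass{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\triangle}
\newcommand{\D}{\partial}
\newcommand{\fin}{\par\rightline{$\blacksquare$}\medskip}

\begin{document}
\title{Bi-Lipschitz equivalence of Alexandrov surfaces\\
via distances to three lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Definitions and statements}

In 2004 A.~Belenkiy and Yu.~Burago \cite{BB} proved that a compact surface of
bounded integral curvature without peak points is determined by its topology
up to a bi-Lipschitz homeomorphism. For complete surfaces homeomorphic to the
plane, results of this kind had been obtained by J.~Fu \cite{Fu} when the
curvature is small, and by M.~Bonk and U.~Lang \cite{BL} under sharp
assumptions. Burago \cite{Bur} went on to estimate the bi-Lipschitz constant,
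with the theorem of \cite{BB} as an ingredient. M.~Bonk, J.~Heinonen and
E.~Saksman \cite{BHS} treated conformal metrics of small curvature on
$\mathbb R^n$ by means of quasiconformal flows.

We give a short proof of the Belenkiy--Burago theorem which uses none of these
results. Its main step is a formula: a triangle of small curvature is
flattened by taking the normalized distances to its three sides as barycentric
coordinates.

Our terminology is that of \cite{BB}; for the background see \cite{AZ} and
\cite{Resh}. An {\em Alexandrov surface} is a complete connected
two-dimensional manifold of bounded integral curvature. It may be
nonorientable, and it may have a boundary made of finitely many closed curves
whose turn has finite variation. We write $d$ for its metric and
$\omega=\omega^+-\omega^-$ for its curvature. The {\em peak points} are the
interior points of curvature $2\pi$ and the boundary points of turn $\pi$.

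\begin{theorem}
\label{th-compact}
Homeomorphic compact Alexandrov surfaces without peak points are bi-Lipschitz
equivalent.
\end{theorem}

The noncompact version, also due to \cite{BB}, will follow by an inversion.
An {\em end} is a part $T$ of the surface homeomorphic to a punctured closed
disk, the puncture being at infinite distance. Its {\em growth speed} is
$-\omega(T)-\sigma$, where $\sigma$ is the turn of $\D T$ from the side of $T$.
This number is nonnegative, and by the Gauss--Bonnet formula it depends on the
puncture only.

\begin{theorem}
\label{th-open}
Let $M_1$, $M_2$ be homeomorphic Alexandrov surfaces without peak points.
Suppose that $\omega^-(M_i)<\infty$ and that all ends have nonzero growth
speed. Then $M_1$ and $M_2$ are bi-Lipschitz equivalent.
\end{theorem}

By a {\em measure} we mean a finite signed Borel measure $\mu=\mu^+-\mu^-$ on
$\C$ with compact support; $\|\mu\|$ is its total variation. Put
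$$
\lambda_\mu(z)=\exp\int\ln|z-\zeta|\,d\mu(\zeta).
$$
This function is defined outside a set of zero length. A line element
$\lambda|dz|$ defines a distance, the infimum of $\int_\gamma\lambda|dz|$ over
rectifiable curves $\gamma$ with given endpoints. The notation $A\asymp B$ means
that $cB\le A\le CB$ with positive constants independent of the variable points.

Theorem \ref{th-compact} requires two classical facts about Alexandrov surfaces.

\medskip
(A) {\em Isothermal coordinates} (Yu.~Reshetnyak, see \cite[\S7]{Resh}, and
A.~Huber \cite{Hub2}; the original papers are translated in \cite{FS}).
On an Alexandrov surface without boundary and peak points, every point is the
center of a chart $z$ in which the metric has the line element
$e^u\lambda_\mu|dz|$, where $u$ is harmonic and
$\mu=-\frac1{2\pi}z_*\omega$. Local isometries, and in particular the
transition maps, are conformal or anticonformal in these charts.

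(B) {\em Doubling} (a case of Alexandrov's gluing theorem,
\cite[Chapter IX]{AZ}). The double of an Alexandrov surface is an Alexandrov
surface. The curvature of the double at a point of the seam is twice the turn
of the boundary at this point.
\medskip

We also use that compact smooth surfaces have arbitrarily fine smooth
triangulations \cite{Mun}, and that they are diffeomorphic whenever they are
homeomorphic \cite[Chapter 9]{Hir}. Note that the charts in (A) are in general
not bi-Lipschitz: $\lambda_\mu$ may take both values $0$ and $\infty$ in every
open subset of the chart.

\medskip
{\bf Sketch of the proof.}
As in \cite{BB}, we cut the surface into triangles, flatten each of them and
glue the maps. In \cite{BB} the sides are geodesic broken lines, the metric is
replaced by polyhedral ones, and the maps come from Tchebyshev nets; zero
angles, thin triangles and the straightening of the third side each need an
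argument of their own. Our triangles are those of a smooth triangulation, so
that each of them is equilateral in suitable coordinates.

If $\|\mu\|$ is small, shortest paths of $\lambda_\mu|dz|$ nearly keep their
Euclidean direction. So the distance to a straight line grows at a definite
rate in all directions within $\pi/3$ of the normal. Every direction is within
$\pi/3$ of one of the three inner normals of an equilateral triangle, and this
makes the map by normalized distances bi-Lipschitz. Points of large curvature
are removed beforehand by the change of coordinate $z\mapsto z|z|^\beta$.

Several ingredients are borrowed. Distance functions are standard coordinates
in spaces of curvature bounded below \cite{BGP}. Formula (\ref{turn}) and the
use of Jensen's inequality for $\lambda_\mu$ come from Reshetnyak's theory,
see \cite{Fil}; a relative of Lemma \ref{length} is \cite[Theorem 3.9]{CL}.
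Y.~Wang \cite[Proposition 3.1]{Wang} used the map $z|z|^\beta$ to add an atom
to the small measures of \cite{BHS}. The gluing is Alexander's trick, and
Section \ref{ends} uses inversion of metric spaces in the spirit of \cite{BHX}.

\section{Triangles carrying a small measure}

We first replace the distance by an explicit expression. Let
$\Pi(p,q,\zeta)=|p-q|+|q-\zeta|+|\zeta-p|$ be the Euclidean perimeter, and put
$$
D_\mu(p,q)=|p-q|\,\exp\int\ln\Pi(p,q,\zeta)\,d\mu(\zeta)
\quad (p\ne q),\qquad D_\mu(p,p)=0.
$$
This function is symmetric, and positive for $p\neq q$. Changing $\Pi$ by a
bounded factor changes $D_\mu$ by a bounded factor. This gives the first two
properties below; the third follows from $|p-q|\le\Pi\le{\rm const}$.

\begin{itemize}
\item[(D1)] If an open set $U$ contains a compact set $K$, then
$D_\mu\asymp D_{\mu|U}$ on $K$.
\item[(D2)] If $\mu$ is concentrated on a bounded set $U$ and
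$\psi\colon U\to\C$ is bi-Lipschitz, then
$D_\mu(p,q)\asymp D_{\psi_*\mu}(\psi p,\psi q)$ on $U$.
\item[(D3)] On bounded sets,
$c|p-q|^{1+\|\mu^+\|}\le D_\mu(p,q)\le C|p-q|^{1-\|\mu^-\|}$.
\end{itemize}

\begin{lemma}
\label{length}
Let $\|\mu^-\|\le a$ and $\|\mu^+\|\le b$, where $0<a<1$. Then for the segment
$[p,q]$ and for every rectifiable curve $\gamma$ from $p$ to $q$,
$$
\int_{[p,q]}\lambda_\mu|dz|\le C D_\mu(p,q),\qquad
\int_\gamma\lambda_\mu|dz|\ge c\,D_\mu(p,q),
$$
where $c,C>0$ depend on $a$ and $b$ only.
\end{lemma}

{\bf Proof.} A similarity multiplies all these quantities by the same factor,
so let $p=0$, $q=1$. Write $D=D_\mu(0,1)$ and $\Pi=\Pi(0,1,\zeta)$; then
$1+|\zeta|\le\Pi\le2(1+|\zeta|)$. For $0\le t\le1$ put
$k(t,\zeta)=\Pi/\bigl|t-|\zeta|\bigr|\ge1$. We have $k\le6$ if $|\zeta|\ge2$,
and $\Pi\le6$ otherwise. Hence $\int_0^1k^a\,dt$ and $\int_0^1\ln k\,dt$ are
bounded by a constant $C=C(a)$, for all $\zeta$.

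If $|z|=t\le1$, then $\Pi/k\le|z-\zeta|\le\Pi$, and so
$$
\exp\Bigl(-\int\ln k\,d\mu^+\Bigr)\le\frac{\lambda_\mu(z)}{D}
\le\exp\int\ln k\,d\mu^-.
$$
The right side is $1$ if $\mu^-=0$. Otherwise, by Jensen's inequality, it is at
most the mean of $k^a$ with respect to $\mu^-/\|\mu^-\|$. Integration over
$t\in[0,1]$ gives the first estimate. Along $\gamma$, the $1$-Lipschitz function
$|z|$ takes all values in $[0,1]$. Using Jensen's inequality again, we get
$$
\int_\gamma\lambda_\mu|dz|\ge
D\int_0^1\exp\Bigl(-\int\ln k\,d\mu^+\Bigr)dt\ge De^{-bC}.
$$
\fin

\begin{cor}
\label{local}
Let a distance $d$ on a surface be defined by a line element which in some
chart equals $e^u\lambda_\mu|dz|$, where $u$ is continuous and $\mu(\{0\})>-1$.
Then $d\asymp D_\mu$ near $z=0$.
\end{cor}

Indeed, take a disk $B$ about $0$ with $\mu^-(B)<1$ and a smaller closed disk
$B'$ about $0$. On $B'$, dropping $e^u$ and replacing $\mu$ by $\mu|B$ changes
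the line element and $D_\mu$ by bounded factors. So the estimates of
Lemma \ref{length} hold for curves in $B'$. Together with (D3), they also show
that a curve leaving $B'$ is longer than the segment with the same endpoints,
if these are close enough to $0$.
\fin

The next lemma contains all the geometry that we need.

\begin{lemma}
\label{line}
Let $\|\mu\|\le\frac1{24}$, and let $P$ be a closed half-plane with inner
normal $n$. There is a function $h\colon P\to[0,\infty)$, vanishing on $\D P$,
such that
\begin{align}
|h(q)-h(p)|&\le C D_\mu(p,q)&&\text{for all }p,q\in P,\label{upper}\\
h(q)-h(p)&\ge c\,D_\mu(p,q)&&\text{if }\angle(q-p,\,n)\le\pi/3.\label{lower}
\end{align}
Here $c,C>0$ are absolute constants.
\end{lemma}

{\bf Proof.} 1. Let $P=\{{\rm Re}\,z\ge0\}$, and suppose first that $\mu$ has a
smooth density. Then $\lambda=\lambda_\mu$ is smooth and positive. The
Riemannian metric $\lambda|dz|$ on $\C$ is complete, because
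$\lambda\ge{\rm const}\cdot|z|^{-1/24}$ for large $|z|$. Let $h$ be the distance
to $\D P$ in this metric. Lemma \ref{length} gives (\ref{upper}).

2. Let $\gamma$ be a shortest path from $\D P$ to an interior point of $P$.
Parametrize it by Euclidean length and write $\gamma'(s)=e^{i\theta(s)}$.
It leaves $\D P$ orthogonally, so we can take $\theta(0)=0$. The equation of
geodesics says that $\theta'$ is the derivative of $\ln\lambda$ in the
direction $i\gamma'$. By the Cauchy--Riemann equations, the derivative of
$\ln|z-\zeta|$ in this direction is $-\frac d{ds}\arg(\gamma(s)-\zeta)$.
Therefore, by Fubini's theorem,
\begin{equation}
\label{turn}
\theta(s)=-\int\alpha_s(\zeta)\,d\mu(\zeta),
\end{equation}
where $\alpha_s(\zeta)$, for $\zeta\notin\gamma$, is the increment of
$\arg(z-\zeta)$ along $\gamma|_{[0,s]}$.

As long as $|\theta|<\pi/2$, this arc is a graph over the real axis. It then
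misses one of the two vertical rays issuing from $\zeta$, so
$|\alpha_s(\zeta)|<2\pi$, and (\ref{turn}) gives
$|\theta(s)|\le2\pi\|\mu\|\le\pi/12$. By continuity, $|\theta|\le\pi/12$ along
the whole of $\gamma$.

3. The function $h$ is locally Lipschitz. At an interior point where it is
differentiable, its Euclidean gradient is $\lambda e^{i\theta}$, where
$e^{i\theta}$ is the direction of an arriving shortest path. So in any direction
within $\pi/3$ of $n$, the derivative of $h$ is at least
$\lambda\cos\frac{5\pi}{12}>\lambda/4$ almost everywhere. Hence
$h(q)-h(p)\ge\frac14\int_{[p,q]}\lambda|dz|$ for almost all segments of this
direction, and by continuity for all of them. Now Lemma \ref{length} gives
(\ref{lower}).

4. For an arbitrary $\mu$, take its mollifications $\mu_j$ and the
corresponding functions $h_j$; note that $\|\mu_j\|\le\|\mu\|$. For $p\ne q$
the function $\ln\Pi(p,q,\cdot)$ is continuous, so
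$D_{\mu_j}(p,q)\to D_\mu(p,q)$. In particular, the numbers
$h_j(z)\le CD_{\mu_j}(0,z)$ are bounded for each $z$. The function
$h=\limsup h_j$ inherits (\ref{upper}) and (\ref{lower}).
\fin

From now on $\tr\subset\C$ is a closed equilateral triangle centered at $0$.

\begin{lemma}
\label{triangle}
If $\|\mu\|\le\frac1{24}$, there is a homeomorphism $F\colon\tr\to\tr$ which
maps each side onto itself and satisfies $|F(p)-F(q)|\asymp D_\mu(p,q)$.
\end{lemma}

{\bf Proof.} Apply Lemma \ref{line} to the three half-planes whose intersection
is $\tr$. We get functions $h_1,h_2,h_3$. They are continuous by (\ref{upper})
and (D3), and by (\ref{lower}) the function $h_i$ vanishes in $\tr$ exactly on
the $i$-th side. Hence $H=h_1+h_2+h_3\asymp1$ on $\tr$. Let $F(z)$ be the point
with barycentric coordinates
$$
\Bigl(\frac{h_1(z)}{H(z)},\ \frac{h_2(z)}{H(z)},\ \frac{h_3(z)}{H(z)}\Bigr).
$$
The upper bound for $|F(p)-F(q)|$ follows from (\ref{upper}). For the lower
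bound, name the points so that $H(q)\le H(p)$. The vector $q-p$ is within
$\pi/3$ of the inner normal to some side, say the $i$-th one. By (\ref{lower}),
$$
\frac{h_i(q)}{H(q)}-\frac{h_i(p)}{H(p)}\ \ge\ \frac{h_i(q)-h_i(p)}{H(p)}
\ \ge\ \frac{c\,D_\mu(p,q)}{\max H}.
$$
Thus $F$ is continuous and injective. It maps each side into itself, so it
fixes the vertices and has degree one on $\D\tr$. Therefore it maps each side,
and $\tr$ itself, onto itself.
\fin

It remains to deal with atoms. Denote by $\delta_0$ the unit mass at $0$, and
by $\mu^\circ$ the average of $\mu$ over all rotations about $0$. Recall that
the mean of $\ln|z-\xi|$ over the circle $|\xi|=r$ equals $\ln\max\{|z|,r\}$.

\begin{lemma}
\label{atom}
Let $\beta>-1$ and $\varphi(z)=z|z|^\beta$. For every measure $\nu$,
$$
D_{\beta\delta_0+\nu}(p,q)\asymp D_{\tilde\nu}(\varphi p,\varphi q),
\qquad\text{where}\quad
\tilde\nu=\varphi_*\nu-\tfrac{\beta}{1+\beta}(\varphi_*\nu)^\circ .
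$$
\end{lemma}

{\bf Proof.} Write $z'=\varphi(z)$. For $p\ne q$ we have
\begin{equation}
\label{stretch}
|p'-q'|\asymp|p-q|\max\{|p|,|q|\}^\beta\asymp|p-q|\,\Pi(p,q,0)^\beta .
\end{equation}
Indeed, by symmetry and homogeneity it is enough to take $p=1$, $|q|\le1$. Then
the first relation holds because $\varphi$ is a homeomorphism of the plane and a
diffeomorphism near $1$. The second one is clear.

The perimeter of a triangle is comparable to the sum of any two sides. Apply
(\ref{stretch}) to the two sides of the triangle $pq\zeta$ at its vertex
farthest from $0$. This gives
$$
\Pi(p,q,\zeta)\asymp\Pi(p',q',\zeta')\,m^{-\beta/(1+\beta)},\qquad
m=\max\{|p'|,|q'|,|\zeta'|\}.
$$
On the circle $|\xi|=|\zeta'|$ we have
$\max\{|p'-\xi|,|q'-\xi|\}\le\Pi(p',q',\xi)\le6m$. So the mean of
$\ln\Pi(p',q',\xi)$ over this circle lies between $\ln m$ and $\ln 6m$.
Consequently
$$
\int\ln\Pi(p,q,\zeta)\,d\nu(\zeta)=\int\ln\Pi(p',q',\xi)\,d\tilde\nu(\xi)+O(1).
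$$
Exponentiate and multiply by (\ref{stretch}).
\fin

\section{Compact surfaces}

Let $d$ be a metric on a smooth surface. A smooth chart $z$ is a
{\em $\mu$-chart} if $d(x,y)\asymp D_\mu(z(x),z(y))$ on its domain. Charts at
boundary points take values in the closed upper half-plane.

\begin{lemma}
\label{global}
Let $\Sigma$ be a compact smooth surface, possibly with boundary, and let $d$
be a length metric inducing its topology. Suppose that every point is the
center of a $\mu$-chart for some $\mu$ with $\mu(\{0\})>-1$. Then $(\Sigma,d)$
is bi-Lipschitz equivalent to a smooth Riemannian surface.
\end{lemma}

{\bf Proof.} 1. Call a $\mu$-chart {\em good} if $\|\mu\|\le\frac1{24}$. We
change the smooth structure so that good charts cover $\Sigma$.

Take a $\mu$-chart $z$ centered at $x$ and write $\mu=\beta\delta_0+\nu$ with
$\nu(\{0\})=0$ and $\beta>-1$. By (D1), after shrinking the chart we may restrict
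$\nu$ to an arbitrarily small disk about $0$. So we may assume that $\|\nu\|$
and $\|\tilde\nu\|$ are at most $\frac1{24}$. Then $z$ is good near each point
of its domain other than $x$, by (D1), and $z|z|^\beta$ satisfies the required
estimate near $x$, by Lemma \ref{atom}.

Cover $\Sigma$ by finitely many such charts. Keep the smooth structure away
from their centers, and near each center use $z|z|^\beta$ instead of $z$. This
is a smooth atlas, since $z|z|^\beta$ is a diffeomorphism of $\C\setminus\{0\}$
preserving the upper half-plane. Now every point lies in a good chart. Let
$\rho$ be the distance of a Riemannian metric which is smooth in the new
structure.

2. Take a smooth triangulation of $\Sigma$ in which every triangle $T$ lies in
a good chart $w$. Let $\tau\colon\tr\to T$ be a smooth parametrization; it is
bi-Lipschitz with respect to $\rho$. The smooth embedding $w\circ\tau$ extends
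to a bi-Lipschitz map between neighborhoods of $\tr$ and $w(T)$ in $\C$. By (D1)
and (D2),
$$
d(\tau p,\tau q)\asymp D_{\mu_T}(p,q)\quad\text{on }\tr,
\qquad\text{with }\|\mu_T\|\le\tfrac1{24}.
$$
Let $F$ be the map of Lemma \ref{triangle} for $\mu_T$. Then
$f_T=\tau\circ F\circ\tau^{-1}$ is a bi-Lipschitz homeomorphism
$(T,d)\to(T,\rho)$ mapping each side onto itself.

3. For every edge choose a triangle $T$ containing it, and set $f=f_T$ on this
edge. Now let $T$ be any triangle, and identify $(T,\rho)$ with $\tr$ by
$\tau$. The homeomorphism $g=f\circ f_T^{-1}$ of $\D\tr$ is bi-Lipschitz on each
side, hence on $\D\tr$. Extend it to $\tr$ by $g(tp)=t\,g(p)$. The extension is
bi-Lipschitz, because
$$
|sp-tq|\asymp|s-t|+\min\{s,t\}\,|p-q|\qquad(p,q\in\D\tr,\ s,t\in[0,1]).
$$
Set $f=g\circ f_T$ on $T$. These definitions agree on the edges, so
$f\colon(\Sigma,d)\to(\Sigma,\rho)$ is a homeomorphism which is $L$-bi-Lipschitz
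on every triangle, for some $L$.

4. Any curve from $x$ to $y$ passes in order through points
$x=x_0,\dots,x_k=y$ such that neighboring points lie in a common triangle: go
from $x_i$ to the last point of the curve lying in a triangle that contains
$x_i$. Hence $\rho(fx,fy)$ is at most $L$ times the $d$-length of the curve. As
$d$ is a length metric, $f$ is $L$-Lipschitz. The same argument applies to
$f^{-1}$.
\fin

{\bf Proof of Theorem \ref{th-compact}.}
We check that a compact Alexandrov surface $M$ without peak points satisfies the
assumptions of Lemma \ref{global}. The charts (A) form a smooth atlas on the
interior of $M$. At the center $x$ of such a chart,
$\mu(\{0\})=-\omega(\{x\})/2\pi>-1$, so by Corollary \ref{local} it is a
$\mu$-chart near $x$.

Let $x\in\D M$. By (B), the double of $M$ has no peak points, and it contains
$M$ isometrically. Take a chart (A) of the double centered at $x$. In this
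chart the reflection of the double is an anticonformal involution $\iota$
fixing $0$. After a rotation of the chart, $\iota(z)=\bar z+O(|z|^2)$. Then
$w=z+\overline{\iota(z)}$ is a conformal coordinate near $0$ with
$w\circ\iota=\bar w$. So $\D M$ becomes the real axis, and one of $\pm w$ maps a
neighborhood of $x$ in $M$ onto an upper half-disk. By Corollary \ref{local},
(D1) and (D2), this is a $\mu$-chart with $\mu(\{0\})>-1$.

Thus each of the two given surfaces is bi-Lipschitz equivalent to a compact
smooth Riemannian surface. These smooth surfaces are homeomorphic, hence
diffeomorphic, and a diffeomorphism between them is bi-Lipschitz.
\fin

\section{Ends of nonzero growth speed}
\label{ends}

Here we need one more classical fact. It is due to Huber (\cite{Hub1} for the
compactification, \cite{Hub3} for the line element), in the setting of
differences of subharmonic functions. For a surface with boundary it is applied
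to the double.

\medskip
(C) Let $M$ be a noncompact Alexandrov surface without peak points and with
$\omega^-(M)<\infty$. Then $\omega^+(M)<\infty$, and $M$ is conformally
$\Sigma\setminus E$, where $\Sigma$ is a compact surface and $E$ is a finite set
of interior points. In a conformal chart $z$ of $\Sigma$ centered at a point of
$E$, the line element is $e^u\lambda_\mu|dz|$, where $u$ is harmonic in the
whole disk and $\mu=\beta\delta_0-\frac1{2\pi}z_*\omega$ for some real $\beta$.
\medskip

Take a circle $|z|=r$ carrying no mass of $|\mu|$. Its turn from inside is
$2\pi$ plus the flux of $\ln\lambda_\mu$, that is, $2\pi(1+\mu\{|z|<r\})$. The
end bounded by it has curvature $-2\pi\mu\{0<|z|<r\}$. So the growth speed
equals $-2\pi(1+\beta)$, and it is positive exactly when $\beta<-1$.

\medskip
{\bf Proof of Theorem \ref{th-open}.}
1. Let $M=\Sigma\setminus E$ be one of the two surfaces; we may assume that it
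is noncompact. Let $ds$ be its line element. Choose a positive continuous
function $R$ on $M$ which near each point of $E$ equals
$$
R(z)=|z|\,\lambda_{\mu^\circ}(z)
=|z|\exp\int\ln\max\{|z|,|\zeta|\}\,d\mu(\zeta).
$$
Let $d'$ be the distance on $\Sigma$ defined by $ds'=R^{-2}ds$. Near a point of
$M$ it is comparable to $d$. Near a point of $E$,
$$
ds'=e^u\lambda_{\mu'}|dz|,\qquad \mu'=\mu-2\mu^\circ-2\delta_0,\qquad
\mu'(\{0\})=-\beta-2>-1,
$$
so $d'\asymp D_{\mu'}$ there by Corollary \ref{local}. Thus Lemma \ref{global}
applies, and gives a bi-Lipschitz homeomorphism $f$ of $(\Sigma,d')$ onto a
compact smooth Riemannian surface $N$. Denote the line element of $N$ by $ds_N$
and its distance by $\rho$.

2. We have $\Pi(0,z,\zeta)\asymp\max\{|z|,|\zeta|\}$ and
$(\mu')^\circ=-\mu^\circ-2\delta_0$. Hence, near a point of $E$,
$$
d'(0,z)\asymp D_{\mu'}(0,z)\asymp|z|\,\lambda_{(\mu')^\circ}(z)=1/R(z).
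$$
By compactness, $R\asymp1/d'(\cdot,E)$ on all of $M$, that is,
$ds\asymp ds'/d'(\cdot,E)^2$. The map $f$ changes the numerator and the
denominator by bounded factors. So $M$ is bi-Lipschitz equivalent to
\begin{equation}
\label{model}
N\setminus f(E)\quad\text{with the line element}\quad
\frac{ds_N}{\rho(\cdot,f(E))^2}.
\end{equation}

3. A homeomorphism $M_1\to M_2$ extends to the compactifications by ends.
So $N_1$ and $N_2$ are homeomorphic, and the finite sets of interior points
$f_1(E_1)$ and $f_2(E_2)$ have the same cardinality. Therefore some
diffeomorphism $N_1\to N_2$ carries the first set onto the second. It is
bi-Lipschitz, and hence it is bi-Lipschitz between the models (\ref{model}) as
well.
\fin

{\bf Final remarks.}
The absence of peak points and of ends of zero growth speed enters only as the
inequality $\mu(\{0\})>-1$, for the surface itself or for its inversion. We have
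not considered the separate results of \cite{BB} on ends of zero growth speed,
nor the uniform estimate of \cite{Bur}.

\end{document}
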